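\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[One orbit determines the vector field]{Polynomial vector fields are determined\\ by the $\varepsilon$-neighborhoods of one orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth of the $\varepsilon$-neighborhood of an orbit of a Poincar\'e map is known to reveal the multiplicity of the fixed point, and hence a bound on the cyclicity. We show that, for a focus of a planar polynomial vector field, it usually reveals the whole vector field.

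Let $X$ have degree $n$ and a stable focus, strong or weak, with nonzero residue. Assume that $X$ has no polynomial inverse integrating factor of degree at most $n+1$, and that its characteristic numbers at infinity avoid a fixed algebraic hypersurface. Then, on all but finitely many rays from the focus, the length of the $\varepsilon$-neighborhood of one orbit, known up to $O(\varepsilon^{N})$ with $N=N(n)$, determines $X$ among all fields of degree at most $n$ with a focus at that point. The only ambiguity is a constant factor and a linear map fixing the ray. In particular, one orbit determines all limit cycles of $X$ and the exact cyclicity in degree $n$ of all its limit periodic sets.

The proof uses reduction modulo large primes. Its main step shows that the Poincar\'e map determines the $p$-curvature along the whole transversal line.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

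An orbit which converges to a fixed point does so more slowly when the fixed point is more degenerate. Elezovi\'c, \v Zubrini\'c and \v Zupanovi\'c \cite{EZZ,ZZ} turned this into a formula relating box dimension to multiplicity, and applied it to Poincar\'e maps of foci and limit cycles. Marde\v si\'c, Resman and \v Zupanovi\'c \cite{MRZ} extended it to Chebyshev scales. They proposed to study the limit cycles of a planar system by measuring the $\varepsilon$-neighborhoods of a single orbit. Later work reads from one orbit the formal class of a parabolic germ \cite{Res}, its analytic class \cite{KMRR}, and cyclicity bounds for some polycycles \cite{CHR}.

All of this information concerns a neighborhood of the set to which the orbit converges. In this article we ask how much one orbit knows about the system itself. For analytic systems the answer is limited, since many vector fields share a Poincar\'e map. For polynomial systems of a given degree, we prove that one orbit near a focus determines the vector field, under the hypotheses of Theorem~\ref{main}. The genericity assumption there concerns only the terms of highest degree. The field with which the given one is compared is not assumed to be generic or close to it.

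The closest results we know are the rigidity theorems for generic quadratic fields of Ilyashenko and Moldavskis \cite{IM} and Ram\'irez \cite{Ram}. They start from the global complex foliation, or from the whole holonomy group at infinity. Here the datum is a finite jet of one real germ.

The article is organized as follows. Subsection~\ref{germs} recalls what an orbit says about a germ, and Subsection~\ref{foci} defines the notions we need for polynomial foci. The results are stated in Section~\ref{sec2} and proved in Section~\ref{sec3}. Section~\ref{sec4} gives the consequences for limit cycles and lists the cases left open. The Appendix discusses the hypotheses.

\subsection{Orbits of germs}\label{germs}

Let $P$ be a germ of a real analytic diffeomorphism at $0$, with $0<P(t)<t$ for small $t>0$. Let $S=\{t_j\}$, $t_{j+1}=P(t_j)$, be an orbit tending to $0$, and let $|A_\varepsilon(S)|$ be the length of its $\varepsilon$-neighborhood.

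\begin{theorem}[\cite{EZZ}, \cite{MRZ}]\label{known}
Let $\kappa$ be the multiplicity of the fixed point $0$ of $P$. As $\varepsilon\to0$, the length $|A_\varepsilon(S)|$ is comparable to $\varepsilon(-\log\varepsilon)$ if $\kappa=1$, and to $\varepsilon^{1/\kappa}$ if $\kappa>1$.
\end{theorem}

The germ $P$ is the time-one map of a unique real formal vector field $\xi(t)\partial_t$. We call $\Res_0\,dt/\xi(t)$ the \emph{residue} of $P$. It is a formal invariant, and for $\kappa>1$ it can also be read from an orbit \cite{Res}. If $\kappa=1$, the residue equals $1/\log P'(0)$ and never vanishes. If $\kappa>1$, then $P$ is formally conjugate to some $t+bt^\kappa+b't^{2\kappa-1}$, and the residue is \'Ecalle's iterative residue $\kappa/2-b'/b^2$.

\subsection{Foci of polynomial vector fields}\label{foci}

By a \emph{focus} we mean a singular point with non-real eigenvalues which is not a center. Its Poincar\'e map is defined on each ray issuing from it, parametrized by distance. The \emph{residue of the focus} is the residue of this map. It does not depend on the ray.

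Let $v$ be a real or complex polynomial vector field of degree $n$ in the variables $x,y$. Put
\[
\omega=v(x)\,dy-v(y)\,dx,\qquad E=x\partial_x+y\partial_y,\qquad \nabla f=v(f)-f\dv v .
\]
Homogeneous parts are denoted by subscripts.

\begin{definition}
The field $v$ has \emph{distinct points at infinity} if $h=\omega_n(E)$ is a product $\ell_0\ell_1\cdots\ell_n$ of pairwise non-proportional complex linear forms. In that case
\[
\omega_n=h\sum_{i=0}^n\lambda_i\,\frac{d\ell_i}{\ell_i},\qquad \lambda_0+\dots+\lambda_n=1,
\]
and the $\lambda_i$ are the \emph{characteristic numbers at infinity}.
\end{definition}

\begin{definition}
We call $v$ a \emph{Darboux field} if $\nabla V=0$ for some nonzero polynomial $V$ of degree at most $n+1$, that is, if $\omega/V$ is closed.
\end{definition}

This is decided by linear algebra, and a Darboux field has an elementary first integral. Both notions, and the numbers $\lambda_i$, are unchanged by linear changes of coordinates and by constant factors.

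\section{Main results}\label{sec2}

A linear map which fixes a ray pointwise does not change the Poincar\'e map on that ray, and neither does a positive constant factor. Our main theorem says that nothing else is invisible to an orbit.

\begin{theorem}\label{main}
For every $n\ge2$ there exist an integer $N$ and a nonzero polynomial $\Pi$ in $n$ variables, with rational coefficients, having the following property.

Let $X$ be a real polynomial vector field of degree $n$ with a stable focus of nonzero residue at the origin. Suppose that $X$ is not a Darboux field, that it has distinct points at infinity, and that $\Pi(\lambda_1,\dots,\lambda_n)\neq0$. Then the following holds for all but finitely many rays $\Gamma$ from the origin.

Let $Y$ be any real polynomial vector field of degree at most $n$ with a stable focus at the origin. Let $S_X$ and $S_Y$ be orbits of the two Poincar\'e maps on $\Gamma$, tending to $0$. If
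\begin{equation}\label{hyp}
|A_\varepsilon(S_X)|-|A_\varepsilon(S_Y)|=O(\varepsilon^N),\quad\text{as }\varepsilon\to0,
\end{equation}
then $Y=b\,M_*X$, where $b>0$ and $M$ is a linear automorphism fixing $\Gamma$ pointwise.
\end{theorem}

The multiplicity of the focus is arbitrary. The condition on the residue is automatic for strong foci. The condition $\Pi\ne0$ holds on a Zariski open dense set of leading terms, and in particular whenever $\lambda_1,\dots,\lambda_n$ are algebraically independent.

We deduce Theorem~\ref{main} from a statement on complex fields. Let $a=0$ or $a\in\C\setminus\Q$. Let $\V_a$ be the set of complex polynomial vector fields of degree at most $n$ which vanish at the origin and have linear part
\[
v_1=(a+1)x\partial_x+(a-1)y\partial_y .
\]
We use polar coordinates $x=tz$, $y=t/z$, and put $\vartheta=z\partial_z$. Then $E=t\partial_t$ and $v_1=aE+\vartheta$. For $v\in\V_a$ we can write
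\begin{equation}\label{polar}
v=eL,\qquad L=\vartheta+F\partial_t,\qquad \omega=2te\Big(dt-F\,\frac{dz}{z}\Big).
\end{equation}
Here $e=1+O(t)$ and $eF=at+O(t^2)$ are polynomials in $t$ of degrees at most $n-1$ and $n$, whose coefficients are Laurent polynomials in $z$. For $c\in\C^*$, the \emph{Poincar\'e map} $P_{v,c}$ is the holonomy of the equation $z\,dt/dz=F$ along the circle $z=c\exp(i\varphi)$, $0\le\varphi\le2\pi$.

The usual averaging procedure gives a formal series $\sigma=t+\sum_{j\ge2}\sigma_j(z)t^j$, with Laurent polynomials $\sigma_j$, and a formal series $G$ in one variable, such that
\begin{equation}\label{nf}
L\sigma=G(\sigma),\qquad G(\sigma)=a\sigma\ \text{ if }a\neq0 .
\end{equation}
Their coefficients lie in the field generated by those of $v$. The series $\sigma(t,c)$ conjugates $P_{v,c}$ to the time $2\pi i$ map of $G\partial_\sigma$. We say that $v$ has \emph{nonzero residue} if $G=G_\kappa\sigma^\kappa+\cdots$ with $G_\kappa\ne0$, and $\rho=\Res_0 d\sigma/G\ne0$. For real foci this agrees with Subsection~\ref{foci}.

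\begin{theorem}\label{complex}
Let $n\ge2$. Let $v\in\V_a$ have nonzero residue and distinct points at infinity. Suppose that $v$ is not a Darboux field and that $\lambda_1,\dots,\lambda_n$ are algebraically independent over $\Q$. Let $K_0\subset\C$ be a finitely generated field containing the coefficients of $v$ and of the $\ell_i$, and let $c$ be transcendental over $K_0$.

If $\wt v\in\V_a$ has coefficients algebraic over $K_0(c)$ and $P_{\wt v,c}=P_{v,c}$, then $\wt v=v$.
\end{theorem}

Let us explain the idea. Modulo a prime $p$, the power $v^p$ is again a vector field, and $\omega/\omega(v^p)$ is a closed rational form. This observation is due to Pereira \cite{Per} and to Cerveau, Lins Neto, Loray, Pereira and Touzet \cite{CLLPT}. We show that the Poincar\'e map determines the restriction of this form to the line $z=c$, up to a factor with zero derivative (Lemma~\ref{key}). In this way a germ at the focus gives information along the whole line.

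We then rotate the line. The field $\wt v$ moves with it, and we show that this motion is a polynomial first-order unfolding in the sense of Suwa \cite{Suwa} (Lemma~\ref{unfold}). The kernel of the $p$-curvature, studied by Mendson and Pereira \cite{MP}, shows that the unfolding is trivial (Lemma~\ref{trivial}). Both steps need the curve $\omega(v^p)=0$ to be reduced. For generic foliations, results of this kind are due to Mendson \cite{Men}. We need it for arbitrary lower order terms, and prove it in Lemma~\ref{reduced}.

\section{Proof of the main theorems}\label{sec3}

Objects attached to $\wt v$ carry a tilde. Since the Lie derivative of $\omega$ along $v$ is $(\dv v)\,\omega$, every vector field $Z$ satisfies
\begin{equation}\label{bracket}
\nabla\big(\omega(Z)\big)=\omega([v,Z]).
\end{equation}

\subsection{From orbits to a conjugacy}

\begin{lemma}\label{orbits}
Let $S=\{t_j\}$ and $\wt S=\{\wt t_j\}$ be orbits of germs $P$ and $\wt P$ as in Subsection~\ref{germs}, and let $N\ge3$. If $|A_\varepsilon(S)|-|A_\varepsilon(\wt S)|=O(\varepsilon^N)$, then $P\equiv\wt P \bmod t^N$.
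\end{lemma}

\begin{proof}
Put $l_j=t_j-t_{j+1}$. Then $|A_\varepsilon(S)|=2\varepsilon+\sum_j\min(2\varepsilon,l_j)$. This function is concave. Its second difference at $\varepsilon=l_j/2$, with step $Cl_j^N$, is at most $-2Cl_j^N$. If $C$ is a large constant, it follows that $|A_\varepsilon(\wt S)|$ is not affine on the corresponding interval. So each small gap $l_j$ lies within $2Cl_j^N$ of a gap of $\wt S$, and conversely.

The function $f(t)=t-P(t)$ is comparable to $t^\kappa$, and $f'$ to $t^{\kappa-1}$. Hence $l_j-l_{j+1}=f(t_j)-f(t_{j+1})\ge\mathrm{const}\cdot l_j^2$ for large $j$, and likewise for $\wt S$. Since $N\ge3$, the matching of small gaps is an order preserving bijection. After a shift of indices, $\wt l_j=l_j+O(l_j^N)$. Summing gives $\wt t_j=t_j+O(t_j^N)$. Therefore $\wt P(t_j)-P(t_j)=O(t_j^N)$, and the claim follows by analyticity.
\end{proof}

Let $\RR$ be the ring of series $\sum_{i\ge0}f_i(z)t^i$ in which $f_i$ is a Laurent polynomial with exponents in $[-3i,3i]$. Its elements with constant term $1$ are invertible. It is stable under $\vartheta$, under $E$, and under substitutions $t\mapsto\tau$ with $\tau\in t\RR$. By \eqref{polar}, $e\in\RR$ and $F\in t\RR$.

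The next lemma is the classical lifting of a conjugacy of holonomies \cite{MM}, with control of the degrees.

\begin{lemma}\label{conj}
Let $v,\wt v\in\V_a$ and $c\in\C^*$.
\begin{enumerate}
\item[$i)$] If $P_{v,c}=P_{\wt v,c}$, there is a series $\tau=t+\sum_{j\ge2}\tau_j(z)t^j\in t\RR$ with
\begin{equation}\label{tau}
\wt L\tau=F(\tau,z),\qquad \tau(t,c)=t .
\end{equation}
It is defined over the field generated by $c$ and the coefficients of $v$ and $\wt v$.
\item[$ii)$] There is $N=N(n)\ge3$ such that $P_{v,c}\equiv P_{\wt v,c}\bmod t^N$ implies $P_{v,c}=P_{\wt v,c}$. In each of the cases $a=0$ and $a\notin\Q$, this equality is given by finitely many polynomial equations over $\Q$ in $(v,\wt v,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{tau} means that
\begin{equation}\label{rec}
\vartheta\tau_j+(j-1)a\tau_j=r_j,\qquad\tau_j(c)=0,
\end{equation}
where $r_j$ is a polynomial over $\Z$ in $\tau_2,\dots,\tau_{j-1}$ and the coefficients of $F$ and $\wt F$. This system has a unique solution holomorphic near $z=c$. The series $\tau$ carries each solution of the equation of $\wt v$ to the solution of the equation of $v$ with the same value at $z=c$. Continuation along the circle therefore turns $\tau(t,c)$ into $P_{v,c}\circ P_{\wt v,c}^{-1}(t)$. So the two maps agree modulo $t^m$ if and only if $\tau_2,\dots,\tau_{m-1}$ are single valued.

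Suppose that $r_j$ is a Laurent polynomial. Then $\tau_j$ is a Laurent polynomial, with exponents among those of $r_j$ and $0$, plus a term $\gamma_j(z/c)^{-(j-1)a}$ if $a\notin\Q$, or $\gamma_j\log(z/c)$ if $a=0$. It is single valued exactly when $\gamma_j=0$. Induction on $j$ gives $i)$.

Define all $\gamma_j$ recursively, by dropping the extra term at each step. They are polynomials in $c^{\pm1}$ and the coefficients of $v,\wt v$, over $\Q$ if $a=0$, and over $\Q[a][(a-r)^{-1}:r\in\Q]$ otherwise. Both rings are Noetherian, which gives $ii)$.
\end{proof}

\subsection{Reduction modulo $p$}

From here until the end of the proof of Theorem~\ref{complex}, we work under its hypotheses. Let $K$ be a finite extension of $K_0(c)$ containing the coefficients of $\wt v$. Let $\partial$ be the derivation of $K$ with $\partial K_0=0$ and $\partial c=c$. It acts on functions, forms and vector fields through their coefficients, the variables $x,y,t,z$ being fixed. Since the Poincar\'e maps coincide, $v$ and $\wt v$ have the same $\kappa$, $G_\kappa$ and $\rho$.

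\begin{lemma}\label{places}
Let $\Sigma\subset K^*$ be finite. There are arbitrarily large primes $p$ and discrete valuation rings $\OO$ of $K$, with maximal ideal $p\OO$, such that $\Sigma\subset\OO^*$, $\partial\OO\subset\OO$, and the residue field $k$ has the following properties.
\begin{enumerate}
\item[$i)$] It is finite and separable over $k_0(c)$. Here $k_0$ is a subfield killed by $\partial$ and containing the coefficients of $v$, and $c$ is transcendental over $k_0$.
\item[$ii)$] $a^{p-1}\neq1$ in $k$.
\item[$iii)$] Put $H_i=\det(\ell_0,\ell_i)\prod_{j\ne0,i}\ell_j$. The form
\[
\Psi=\sum_{i=1}^n(\lambda_i-\lambda_i^p)H_i^p,
\]
of degree $p(n-1)$, is nonzero and irreducible in $k[x,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely generated rings $R_0$ and $R\supset R_0[c]$, with fraction fields $K_0$ and $K$. We ask that $R_0$ contain the $\lambda_i$ and the coefficients of $v$ and the $\ell_i$, and that $\Sigma$ and the numbers $\det(\ell_i,\ell_j)$, $i\ne j$, consist of units of $R$. After inverting one more element, $R$ is \'etale over $R_0[c]$ and smooth over the polynomial ring $\Z[\lambda_1,\dots,\lambda_n]$. If $a$ is transcendental, we also make $R$ flat over $\Z[a]$.

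The image of $\operatorname{Spec}R$ in $\mathbb A^n_\Z$ is open and nonempty, so it contains an $\mathbb F_p$-point for every large $p$. Let $s$ be a closed point above it. Let $\OO$ be the local ring of $R$ at the generic point of the component of the smooth variety $\operatorname{Spec}R/pR$ through $s$. Since $R$ is \'etale over $R_0[c]$, we get $\partial\OO\subset\OO$ and $i)$.

Property $ii)$ is clear if $a=0$. If $a$ is transcendental, it stays transcendental in $k$ by flatness. If $a$ is algebraic and irrational, we take $p$ such that its minimal polynomial has no root in $\mathbb F_p$. There are infinitely many such primes by Chebotarev's theorem, because a transitive permutation group of degree at least two contains an element without fixed points.

For $iii)$, consider the discrete valuation of $k$ given by the order of vanishing at $s$. Since $\lambda_i(s)\in\mathbb F_p$, the functions $\lambda_i-\lambda_i^p$, $1\le i\le n$, are part of a regular system of parameters at $s$. The residue field of the valuation is thus purely transcendental over the residue field of $s$, with free generators including the classes $T_2,\dots,T_n$ of $(\lambda_i-\lambda_i^p)/(\lambda_1-\lambda_1^p)$. The form $\Psi/(\lambda_1-\lambda_1^p)$ reduces to
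\[
H_1(s)^p+T_2H_2(s)^p+\dots+T_nH_n(s)^p .
\]
This has degree one in the $T_i$. The forms $H_i(s)$ have no common factor, since $H_i$ omits $\ell_i$. By Gauss's lemma the reduced form is irreducible, and so is $\Psi$.
\end{proof}

We always take $p$ large compared with $n$ and $\kappa$. We include in $\Sigma$ the finitely many nonzero elements of $K$ which occur in the argument at hand. Among them are $c$, $\rho$, the $\lambda_i$, the nonzero coefficients of $v$ and $\wt v$, and those of the normal forms \eqref{nf} up to order $2\kappa$. Since $\Sigma$ is arbitrary, \emph{any given finite set of equalities over $K$, and the rank of any given matrix over $K$, can be checked in $k$}. In particular, we may assume that $v$ is not a Darboux field over $k$.

We use two standard formulas in characteristic $p$, see \cite{Car} and \cite[\S5, \S7]{Katz}. For a derivation $\xi$ and a function $f$, the derivation $(f\xi)^p-f^p\xi^p$ is a multiple of $\xi$. If $\Theta=\sum\Theta_j\,dx_j$ is a closed rational form, written in a separating transcendence basis $(x_j)$, then
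\begin{equation}\label{cartier}
\Theta(\xi^p)-\xi^{p-1}\big(\Theta(\xi)\big)=-\sum_j\xi(x_j)^p\,\partial_{x_j}^{\,p-1}\Theta_j .
\end{equation}
The right-hand side has zero differential, since $\partial_{x_i}\partial_{x_j}^{\,p-1}\Theta_j=\partial_{x_j}^{\,p}\Theta_i=0$.

Over $k$ put
\[
\Delta=\omega(v^p),\qquad\delta(t)=\Delta|_{z=c},\qquad d_p=p(n-1)+n+1 .
\]
Then $\deg\Delta\le d_p$, and $\nabla\Delta=0$ by \eqref{bracket}. The derivation $L^p-L$ kills $z$, so it equals $W\partial_t$ for some series $W$. By \eqref{polar},
\begin{equation}\label{DW}
\Delta=2te^{p+1}W .
\end{equation}
Apply $L^p-L$ to the truncation of $\sigma$ at order $2\kappa$. By \eqref{nf}, modulo $t^{2\kappa+1}$ we have $L^p\sigma\equiv a^p\sigma$. Indeed, this is clear for $a\ne0$, and for $a=0$ each application of $G\partial_\sigma$ raises the order. Thus $W\sigma_t\equiv(a^{p-1}-1)G(\sigma)$. For $w(t)=W(t,c)$ we obtain
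\begin{equation}\label{res}
w=(a^{p-1}-1)G_\kappa t^\kappa+\cdots,\qquad \Res_0\frac{dt}{w}=\frac{\rho}{a^{p-1}-1}\neq0 .
\end{equation}
In particular $\Delta\ne0$ and $\ord_0\delta=\kappa+1$. The form $\eta=\omega/\Delta$ is closed. A rational function killed by $v$ is also killed by $v^p$, so it has zero differential. All of this applies equally to $\wt v$.

\begin{lemma}\label{reduced}
The polynomial $\delta$ has degree $d_p$, and its nonzero roots are simple. The polynomial $e(t,c)$ has degree $n-1$ and is coprime to $\delta$.
\end{lemma}

\begin{proof}
Put $C_i=v_n(\ell_i)/\ell_i$. Then $\sum\lambda_iC_i=0$ and $C_i-C_0=-H_i$. Formula \eqref{cartier} for $d\ell_i/\ell_i$ gives $v_n^p(\ell_i)/\ell_i=C_i^p+v_n^{p-1}(C_i)$. Hence the part of $\Delta$ of degree $d_p$ is
\[
\omega_n(v_n^p)=h\sum_{i=0}^n\lambda_iC_i^p=h\sum_{i=0}^n(\lambda_i-\lambda_i^p)C_i^p=-h\Psi ,
\]
where we used $\sum(\lambda_i-\lambda_i^p)=0$.

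By Lemma~\ref{places}.$iii)$, $\Delta=\Delta'\Delta''$, where $\Delta'$ is irreducible over $k$ with leading form divisible by $\Psi$, and the leading form of $\Delta''$ divides $h$. If $\Delta'$ had zero differential, then $\nabla\Delta''=0$, and $v$ would be a Darboux field over $k$. So $\Delta'$ is coprime to one of its partial derivatives. It follows that $\Delta$ is squarefree over $\bar k$. Since $\nabla\Delta=0$, its components are invariant by $v$.

Let $B$ be the set of points of the curve $\Delta=0$ at which $d\Delta=0$ or $\omega(E)=0$. Suppose that $B$ contains an irreducible curve $f=0$. Then $f$ divides $\omega(E)$, so $\deg f\le n+1<p$, and $E$ is parallel to $v$ along the curve. The components of $v$ are coprime, since those of $v_n$ are coprime when all $\lambda_i\neq0$. So $E$ is tangent to the curve, $f$ divides $E(f)$, and $f$ is homogeneous.

Thus $B$ consists of finitely many points and finitely many lines through the origin. It is defined over $k_0$, while the line $z=c$ has transcendental slope $c^{-2}$. So this line meets $B$ only at the origin, and the leading forms of $\Delta$ and of $\omega(E)=2t^2e$ do not vanish on it. This gives the degrees and the coprimality. Finally, at a nonzero multiple root of $\delta$ we would have $E(\Delta)=v(\Delta)=0$, and the point would lie in $B$.
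\end{proof}

\subsection{The Poincar\'e map determines the $p$-curvature on the line}

The coefficients of $\tau$ can have $p$ in their denominators, so $\tau$ cannot be reduced modulo $p$ directly. We reduce its derivatives at $z=c$ instead.

\begin{lemma}\label{key}
The function $w/\wt w$ has zero derivative.
\end{lemma}

\begin{proof}
Let $\PP$ be the set of $f\in K[z^{\pm1}]$ such that $(\vartheta^mf)(c)\in\OO$ for all $m\ge0$. It is an $\OO$-algebra, stable under $\vartheta$ and containing $\OO[z^{\pm1}]$. By \eqref{rec} and induction, all $\tau_j$ lie in $\PP$. Put $\bar\PP=\PP/p\PP$. Evaluation at $c$ is a homomorphism $\bar\PP\to k$.

The operator $D=\vartheta^p-\vartheta$ is a derivation of $\bar\PP$ which kills the image of $\OO[z^{\pm1}]$. If $f\in\PP$ has exponents in $[-d,d]$, it is killed by $\prod_{|i|\le d}(\vartheta-i)$. Modulo $p$, this polynomial divides $(\vartheta^p-\vartheta)^m$ as soon as $pm>2d$. Consequently,
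\begin{equation}\label{level}
D^mf=O(t^{pm/6})\ \text{ in }\bar\PP[[t]],\quad\text{for every }f\in t\RR\cap\PP[[t]] .
\end{equation}

On $\bar\PP[[t]]$ we have $L^p-L=D+W\partial_t$ and $\wt L^p-\wt L=D+\wt W\partial_t$. By \eqref{tau}, the automorphism $f\mapsto f(\tau)$ of $\bar\PP[[t]]$ conjugates $L$ to $\wt L$. So it conjugates $D+W\partial_t$ to $D+\wt W\partial_t$. It conjugates $W\partial_t$ to $U\partial_t$, where $U=W(\tau,z)/\tau_t$. Since $DW=0$, the derivations $D+W\partial_t$ and $W\partial_t$ commute. Hence so do their conjugates:
\[
(DU)\,\partial_t=-[\wt W\partial_t,U\partial_t].
\]
As $D\wt W=0$, we can iterate:
\begin{equation}\label{ad}
(D^mU)\,\partial_t=\big(-\operatorname{ad}(\wt W\partial_t)\big)^m(U\partial_t).
\end{equation}
The series $W$ is the reduction of $L^p(t)-L(t)\in t\RR$, so \eqref{level} applies to $U$.

Now evaluate \eqref{ad} at $z=c$, where $U=w$. Put $f_0=w/\wt w$ and $f_{j+1}=\wt wf_j'$. We get $\wt wf_m=O(t^{pm/6})$. For $m=18n$ this gives
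\[
\ord f_{18n}\ge3np-\kappa .
\]

Suppose that $f_1\neq0$. By \eqref{res}, $f_0$ has order zero. By \eqref{DW}, it has the same logarithmic derivative as $\delta\wt e/(\wt\delta e)$, a ratio of polynomials of degree less than $d_p+n$. Therefore
\[
\ord f_1\le\kappa+2(d_p+n)\le2np .
\]
The order thus grows by at least $np-\kappa$ in fewer than $18n$ steps. As $p$ is large, there is $j\ge1$ with $f_j\neq0$ and $\ord f_{j+1}>\ord f_j+2\kappa$.

Put $r=\ord f_j$. Then $\ord f_j'>r+\kappa$. This forces $p\mid r$ and $f_j=bt^r\big(1+O(t^{\kappa+1})\big)$ with $b\ne0$. Hence the coefficient of $t^{r-1}$ in $f_{j-1}'=f_j/\wt w$ equals $b\Res_0dt/\wt w$, which is nonzero by \eqref{res}. But a derivative has no term $t^{r-1}$ when $p\mid r$. So $f_1=0$.
\end{proof}

\begin{lemma}\label{same}
We have $\wt e(t,c)=e(t,c)$ in $K[t]$, and $\wt\delta=\delta$ in $k[t]$. Moreover:
\begin{enumerate}
\item[$i)$] over $\bar k$, every factor of $\wt\Delta$ has multiplicity less than $p$, and the components of $\wt v$ are coprime;
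\item[$ii)$] the equation $\wt\nabla V=0$ has no nonzero solution in $K[t,z^{\pm1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the line $z=c$ consider $g=\wt\delta e/(\delta\wt e)$. By Lemma~\ref{key}, \eqref{DW} and \eqref{res}, we have $g\in k(t^p)$ and $g(0)=1$. By Lemma~\ref{reduced}, every pole of $g$, including a pole at infinity, has order at most $n<p$. So $g=1$. Since $e(t,c)$ is coprime to $\delta$, it divides $\wt e(t,c)$. It has the maximal degree $n-1$, and both have constant term $1$. Thus they are equal over $k$, hence over $K$, and $\wt\delta=\delta$.

$i)$ Since $\deg\wt\delta=d_p\ge\deg\wt\Delta$, every nonconstant factor of $\wt\Delta$ has a nonconstant restriction to the line. The roots of $\delta$ have multiplicity at most $\kappa+1$, which gives the first claim. A nonconstant common factor of the components of $\wt v$ would divide $\wt\Delta$ and $2t^2\wt e$. On the line it could only vanish at the origin, so it would vanish there. This is impossible, because $v_1$ is nondegenerate by Lemma~\ref{places}.$ii)$.

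$ii)$ Let $V\ne0$ be a solution. Since $\wt v$ is not tangent to the line $z=c$, the factor $z-c$ does not divide $V$. Over $k$, the function $\wt\Delta/V$ is killed by $\wt v$, so $\delta/V(t,c)$ has zero derivative. Each of the $d_p-\kappa-1$ simple roots of $\delta$ is then a root of $V(t,c)$. This is absurd for large $p$.
\end{proof}

\subsection{Rotating the line}

Over $K$ put
\[
Z=\frac{\partial\tau}{\tau_t}\,\partial_t,\qquad \nu=\wt\omega(Z)\in t^3K[z^{\pm1}][[t]] .
\]
The substitution $T:f\mapsto f(\tau,z)$ satisfies $\wt LT=TL$ and $\partial T=ZT$. Since $\partial L=0$, we get
\begin{equation}\label{lax}
\partial\wt L=[Z,\wt L].
\end{equation}
Together with \eqref{bracket} and $\wt\omega(\wt v)=0$, this gives
\begin{equation}\label{nu}
\wt\nabla\nu=(\partial\wt\omega)(\wt v).
\end{equation}
Applying $\partial$ to the identity $\tau(t,c)=t$, we find that $\partial\tau=-\vartheta\tau=\wt F-F$ at $z=c$. Hence
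\begin{equation}\label{nu0}
\nu_0(t):=\nu(t,c)=2te\,(\wt F-F)\big|_{z=c}.
\end{equation}
By Lemma~\ref{same}, $\nu_0$ is a polynomial of degree at most $n+1$.

Over $k$, write $\wt\eta-\eta=\alpha\,dt+\beta\,dz$. By Lemma~\ref{same}, $\alpha(t,c)=0$ and $c\,\beta(t,c)=-\nu_0/\delta$. Apply $\partial$ to the first identity and use $\alpha_z=\beta_t$. We get $\partial\alpha=-c\,\beta_t$ at $z=c$. Since $\partial\eta=0$, this means that
\begin{equation}\label{line}
(\partial\wt\eta)\big|_{z=c}=d(\nu_0/\delta).
\end{equation}

\begin{lemma}\label{unfold}
The series $\nu$ is a polynomial in $x,y$ of degree at most $n+1$.
\end{lemma}

\begin{proof}
Put $s=z-c$ and expand $\nu=\sum\nu_j(t)s^j$. The coefficient of $s^j$ in \eqref{nu} has the form
\begin{equation}\label{cauchy}
(j+1)\,c\,e(t,c)\,\nu_{j+1}=b_j+\sum_{i\le j}\big(b_{ij}\nu_i+b_{ij}^*\nu_i'\big),
\end{equation}
where $b_j$, $b_{ij}$, $b^*_{ij}$ are polynomials in $t$ of degrees at most $2n$, $n-1$, $n$. By induction, each $\nu_j$ is a rational function which is $O(t^{n+1})$ at infinity, and its finite poles are roots of $e(t,c)$.

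Fix $j$ and reduce modulo a prime $p>j$. The closed form $\partial\wt\eta$ has an expansion in $s$ with coefficients in $k[t,1/\delta]$. We integrate it with respect to $s$, starting from \eqref{line}. This gives $u=\sum_{i<p}u_is^i$, with $u_i\in k[t,1/\delta]$, $u_0=\nu_0/\delta$, and $du\equiv\partial\wt\eta\bmod s^{p-1}$. Since $\wt\nabla\wt\Delta=0$,
\[
\wt\nabla(\wt\Delta u)=\wt\Delta\,du(\wt v)\equiv(\partial\wt\omega)(\wt v)\mod s^{p-1}.
\]
So the coefficients of $\wt\Delta u$ up to $s^{p-1}$ satisfy \eqref{cauchy}, with the same initial term $\nu_0$. The reduction of $\nu_j$ therefore lies in $k[t,1/\delta]$. Since $\delta$ and $e(t,c)$ are coprime, it is a polynomial. This is the vanishing of a remainder in a division by a power of $e(t,c)$, so it also holds over $K$.

All $\nu_j$ are thus polynomials of degree at most $n+1$, and $\nu\in K[t,z^{\pm1}]$. The map $(t,z)\mapsto(-t,-z)$ preserves equation \eqref{nu}. By Lemma~\ref{same}.$ii)$, it preserves $\nu$. Hence $\nu$ is a linear combination of Laurent monomials $x^iy^j$ with $3\le i+j\le n+1$.

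Up to terms of higher degree, $\wt\nabla$ multiplies such a monomial by $a(i+j-2)+i-j$. This number is nonzero if $i$ or $j$ is negative. Among the monomials of $\nu$ with a negative exponent, one of lowest degree would therefore appear in $\wt\nabla\nu$. But $\wt\nabla\nu$ is a polynomial by \eqref{nu}.
\end{proof}

\begin{lemma}\label{trivial}
There is $\mu\in K$ such that $\nu=\mu\,\wt\omega(v_1)$.
\end{lemma}

\begin{proof}
We first show that $\partial\wt\eta=d(\nu/\wt\Delta)$ over $k$. By \eqref{nu}, the difference vanishes on $\wt v$, so it equals $g\wt\eta$ for a rational function $g$. It is closed, so $\wt v(g)=0$ and $g\in k(x^p,y^p)$. Multiplied by $\wt\Delta^2$, the difference becomes a polynomial form $g\wt\Delta\wt\omega$ of degree at most $d_p+n$. By Lemma~\ref{same}.$i)$, $g$ is a polynomial, and then a constant by comparing degrees. By \eqref{line}, $g=0$.

Now regard $c$ as a third variable over $k_0$, using Lemma~\ref{places}.$i)$. We have just proved that
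\[
\Theta=\frac1{\wt\Delta}\Big(A\,dx+B\,dy+\nu\,\frac{dc}{c}\Big),\qquad\text{where }\wt\omega=A\,dx+B\,dy,
\]
is closed. It vanishes on the derivations
\[
\xi_1=\nu\partial_y-B\partial,\qquad\xi_2=A\partial-\nu\partial_x,\qquad\wt v=B\partial_x-A\partial_y ,
\]
which satisfy $A\xi_1+B\xi_2+\nu\wt v=0$. Put $g_i=\Theta(\xi_i^p)$, and note that $\Theta(\wt v^p)=1$. By \eqref{cartier}, $g_i\in k(x^p,y^p)$ and
\begin{equation}\label{ideal}
A^pg_1+B^pg_2+\nu^p=0 .
\end{equation}

Each $\xi_i$ preserves $k[x,y]$ and raises degrees by at most $n$. So $g_i\wt\Delta$ is a polynomial of degree at most $pn+n+1=d_p+p$. By Lemma~\ref{same}.$i)$, $g_i$ is a polynomial in $x^p,y^p$ of degree at most $p$. It is thus the $p$-th power of an affine function over $\bar k$. Taking $p$-th roots in \eqref{ideal}, we get $\nu=\wt\omega(Z')$ for a vector field $Z'$ of degree at most one.

This is the solvability of a linear system, so such a $Z'$ exists over $K$. Since $\nu$ vanishes to order three at the origin, $Z'(0)=0$ and $\wt\omega_1(Z')=0$. Hence $Z'$ is a constant multiple of $v_1$.
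\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{complex}]
By Lemma~\ref{trivial}, the field $Z-\mu v_1$ is parallel to $\wt L$. Comparing the values on $z$ gives $Z=\mu(v_1-\wt L)$. Write $\wt F=\sum f_{ij}t^{i+1}z^j$. Then \eqref{lax} becomes
\begin{equation}\label{weights}
\partial f_{ij}=\mu\,(ai+j)\,f_{ij}.
\end{equation}

There are two linearly independent pairs $(i,j)$ with $f_{ij}\ne0$. Otherwise all such pairs are proportional to one integer vector $(i_0,j_0)\ne0$, and $j_0E-i_0\vartheta$ commutes with $\wt L$. By \eqref{bracket}, the polynomial $\wt\omega(j_0E-i_0\vartheta)=2t\wt e\,(j_0t+i_0\wt F)$ is then killed by $\wt\nabla$. It vanishes by Lemma~\ref{same}.$ii)$, so $\wt F$ is a rational multiple of $t$. This forces $a=0$ and $\wt F=0$, although the Poincar\'e map is not the identity.

Suppose that $\mu\neq0$. We regard $K$ as a function field in one variable over $K_0$. For one of the two pairs we have $ai+j\ne0$, so $f_{ij}$ is nonconstant by \eqref{weights}. At a zero of $f_{ij}$, the form $\mu\,dc/c$ has a residue $r\neq0$. By \eqref{weights}, $(ai+j)r$ is an integer for both pairs. Hence $r$ and $ar$ are rational, and so $a=0$.

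Now put $\wt\sigma=T\sigma$, with $\sigma$ as in \eqref{nf}. Then $\wt L\wt\sigma=G(\wt\sigma)$. Since $\partial\sigma=0$ and $v_1=\vartheta$,
\[
\partial\wt\sigma=Z\wt\sigma=\mu\big(\vartheta\wt\sigma-G(\wt\sigma)\big).
\]
The coefficient $b\in K$ of $t^\kappa z^0$ in $\wt\sigma$ therefore satisfies $\partial b=-\mu G_\kappa$. So $\mu\,dc/c$ is exact, which contradicts $r\ne0$.

Thus $\mu=0$ and $\nu=0$. By \eqref{weights}, the coefficients of $\wt F$ are algebraic over $K_0$. By \eqref{nu0}, $\wt F(t,c)=F(t,c)$. Since $c$ is transcendental over $K_0$, it follows that $\wt F=F$. So $\wt v$ is parallel to $v$. The components of $v$ are coprime and $\deg\wt v\le\deg v$, so the ratio is a constant. The linear parts agree, hence $\wt v=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N$ from Lemma~\ref{conj}. Call $c\in\C^*$ \emph{exceptional} for $v\in\V_a$ if some $\wt v\neq v$ with the same linear part satisfies the equations of Lemma~\ref{conj}.$ii)$.

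We first construct $\Pi$. Consider the tuples $(v,\ell_0,\dots,\ell_n)$ such that $h=\ell_0\cdots\ell_n$ has distinct factors, $v$ is not a Darboux field, and $v$ has infinitely many exceptional values. We do this once for $a=0$, requiring also a nonzero residue, and once with $a$ as a variable, using the equations of the case $a\notin\Q$. For $a=0$, the coefficients of $G$ can be taken to be polynomials in $v$. So $\kappa$ is bounded by Hilbert's basis theorem, and the condition on the residue is constructible. By Chevalley's theorem, both sets of tuples are constructible over $\Q$.

Decompose them into finitely many locally closed varieties irreducible over $\Q$. In the second set, discard those on which $a$ is a rational constant, since they contain no point with $a\notin\Q$. Take a generic point of a remaining variety, with field $K_0\subset\C$. Its exceptional values form an infinite constructible set defined over $K_0$. So they include any $c$ transcendental over $K_0$, and a corresponding $\wt v$ can be chosen algebraic over $K_0(c)$. By Theorem~\ref{complex}, the functions $\lambda_1,\dots,\lambda_n$ satisfy a nontrivial polynomial relation over $\Q$ on this variety. Let $\Pi$ be the product of these finitely many polynomials.

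Now let $X$ be as in the statement. After a real linear change of coordinates and multiplication by a positive constant, its linear part is $\alpha I+J$, where $J$ is the rotation by $\pi/2$. In the coordinates $x=x_1+ix_2$, $y=x_1-ix_2$, the field $v=-iX$ belongs to $\V_a$ with $a=-i\alpha$. The real rays are given by $z=c$, $t>0$, with $|c|=1$, and $P_{v,c}$ is the usual Poincar\'e map. Since $\Pi(\lambda_1,\dots,\lambda_n)\neq0$, only finitely many $c$ are exceptional. Let $\Gamma$ correspond to any other value.

The linear part of $Y$ is a positive multiple of $\wt\alpha I+\wt J$, with $\wt J^2=-I$. Let $u$ be a vector along $\Gamma$. The linear map which fixes $u$ and sends $\wt Ju$ to $Ju$ conjugates $\wt J$ to $J$. After applying this map and a positive factor, which leaves the Poincar\'e map on $\Gamma$ unchanged, $Y$ has linear part $\wt\alpha I+J$.

By \eqref{hyp} and Lemma~\ref{orbits}, the two Poincar\'e maps agree modulo $t^N$. Their multipliers are $\exp(2\pi\alpha)$ and $\exp(2\pi\wt\alpha)$, so $\wt\alpha=\alpha$ and $-iY\in\V_a$. By Lemma~\ref{conj}.$ii)$ the two maps are equal. Since $c$ is not exceptional, $Y=X$.
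\end{proof}

\section{Applications}\label{sec4}

\subsection{Limit cycles and cyclicity}

For limit periodic sets and their cyclicity, see \cite{Rou}. Theorem~\ref{known} gives an upper bound for the cyclicity of the focus to which the orbit converges. By \cite{MRZ}, the bound in the appropriate scale is attained under a rank condition on the unfolding. For the family of all fields of degree at most $n$, more precise knowledge of the same function $|A_\varepsilon|$ determines the exact value, without a rank condition. It also determines what happens far from the focus.

\begin{corollary}
Let $X$, $\Gamma$ and $Y$ be as in Theorem~\ref{main}, and suppose that \eqref{hyp} holds. Then a linear map carries the limit cycles of $X$ in the whole plane onto those of $Y$, preserving their multiplicities and multipliers. Corresponding limit periodic sets, and in particular the two foci, have the same cyclicity in the family of all vector fields of degree at most $n$.
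\end{corollary}

\begin{proof}
The map $X'\mapsto b\,M_*X'$ is a linear automorphism of this family. It sends $X$ to $Y$, and $M$ sends the oriented orbits of each $X'$ to those of its image.
\end{proof}

Symmetries can be detected in the same way.

\begin{corollary}
Let $X$ and $\Gamma$ be as in Theorem~\ref{main}, and let $\Gamma'$ be another ray. Suppose that the $\varepsilon$-neighborhoods of an orbit on $\Gamma$ and of an orbit on $\Gamma'$ have the same length up to $O(\varepsilon^N)$. Then the phase portrait of $X$ has a linear symmetry which maps $\Gamma$ isometrically onto $\Gamma'$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the image $Y$ of $X$ under the rotation taking $\Gamma'$ to $\Gamma$.
\end{proof}

\subsection{Cases not covered by Theorem~\ref{main}}

Theorem~\ref{main} is a uniqueness statement. The number $N$ and the polynomial $\Pi$ come from Noetherian arguments, and we do not give them explicitly.

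We do not know whether the theorem holds for weak foci with zero residue. The residue is needed in the last step of Lemma~\ref{key}. The proof does not apply to centers, for which an analogous statement would bear on the center problem. It also says nothing about orbits converging to limit cycles or polycycles, since Lemma~\ref{conj} depends on the algebraic nature of the Poincar\'e map at a focus.

\section{Appendix}\label{sec5}

We show that three of the hypotheses of Theorem~\ref{main} cannot be dropped.

\begin{remark}[Darboux fields]\normalfont
Let $(r,\varphi)$ be real polar coordinates, and put $m_j=1+a_jx_1+b_jx_2$. The closed form
\[
\frac{dr}r-\alpha\,d\varphi+\sum_{j=1}^{n-1}\mu_j\frac{dm_j}{m_j},\qquad\alpha<0,
\]
multiplied by $r^2\prod m_j$, defines a Darboux field of degree $n$ with a strong focus. Its characteristic numbers are proportional to $(1\pm i\alpha)/2$, $\mu_1,\dots,\mu_{n-1}$, so in general $\Pi\neq0$. The Poincar\'e map on the positive $x_1$-axis is linearized by $t\prod(1+a_jt)^{\mu_j}$. It does not depend on the $b_j$, although the field does. The same construction works for every ray.
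\end{remark}

\begin{remark}[The degree of $Y$]\normalfont
The map $(x_1,x_2)\mapsto(x_1+x_2^2,x_2)$ fixes the $x_1$-axis pointwise. It transforms $X$ into a polynomial field, in general of higher degree, with the same Poincar\'e map on this axis. So some bound on the degree of $Y$ is necessary.
\end{remark}

\begin{remark}[The terms of highest degree]\normalfont
Let $\omega$ be a general real polynomial form of degree $m\ge2$ with a stable strong focus at the origin, so that it has no invariant algebraic curve in the affine plane. Let $\pi$ be a general quadratic map tangent to the identity at the origin. Then $\pi^*\omega$ has degree $2m+1$. It does not define a Darboux field, since an inverse integrating factor must vanish at a focus and would give an invariant algebraic curve of $\omega$.

Given any line $\ell=0$ through the origin and any vector $u\ne0$, replace $\pi$ by $\pi+\ell^2u$. This changes the quadratic part of $\pi^*\omega$. It does not raise the degree, and it changes neither the linear part nor the Poincar\'e map on the line. So some condition at infinity is necessary.
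\end{remark}

\end{document}
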